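\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The orthoplex bound and weighted 2-designs from one square matrix]{Reading the orthoplex bound and weighted complex projective 2-designs from one square matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodmann and Haas found tight frames for $\C^K$ that achieve the orthoplex bound and form weighted complex projective 2-designs. These frames have $K^2+1$ vectors if $K-1$ is a prime power and $K^2+K-1$ vectors if $K$ is a prime power. We give a short, self-contained proof that treats both families together. The only geometric input is that two non-parallel lines in a plane meet, which determines all angles in the frame. The angles say that the rows of a certain square matrix are orthogonal and of equal length. The same then holds for its columns, and this gives tightness, the design identity and the weights.
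\end{abstract}

\maketitle

\section{Introduction}

The problem of placing $N$ lines in $\C^K$ as far apart as possible has two classical bounds. The one due to Welch \cite{Welch} is attained by equiangular tight frames, which requires $N\le K^2$. For larger $N$, the orthoplex bound \cite{Rankin,CHS} says that among any $N$ unit vectors, two have an inner product of magnitude at least $1/\sqrt K$. Maximal sets of mutually unbiased bases attain this value. They are also complex projective 2-designs \cite{KR}, and such designs, with or without weights, give optimal measurements for linear quantum state tomography \cite{Scott,RS}.

Bodmann and Haas \cite{BH} discovered two more infinite families with these features, extending a construction of Godsil and Roy \cite{GR}. They obtained tight frames at the orthoplex bound with $N=K^2+1$ when $K-1$ is a prime power and with $N=K^2+K-1$ when $K$ is a prime power, and they showed that both are weighted 2-designs. Their proof starts from the difference sets of Singer \cite{Singer} and the relative difference sets of Bose \cite{Bose}. It finds the angles with modulation operators, and then checks a criterion from \cite{RS} by summing fourth powers of inner products, once for each family.

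Parts of this argument have shorter versions in the literature. The angles follow from character sums of the kind studied by Turyn \cite{Turyn}; see \cite{XZG,GR,FM}. Jasper and Mixon \cite{JM} derived the design property from the fact that the two sets are Sidon sets, and Iosue, Mooney, Ehrenberg and Gorshkov \cite{IMEG} reached the first family through designs on the torus. The shortest route we can assemble from these sources takes the theorems of Singer and Bose as input and then makes separate computations for the angles, for tightness and for the design identity.

In this paper, we reduce the proof to one formula for the angles and one count. The frame consists of the canonical basis and $M$ further vectors, grouped into $r$ blocks, where $r=1$ or $r=K-1$. The count is
\[
M=K(K-1)+r ,
\]
and we use it twice. First, it replaces the theorems of Singer and Bose. We only need to know that certain lines meet; the pigeonhole principle supplies the uniqueness that defines a difference set or a Sidon set. Second, it makes a certain matrix $W$ square. The formula for the angles is the equation $WW^*=MI$, while tightness and the design identity are read from $W^*W=MI$. This second step uses no group. It therefore also proves the statements in \cite{BH} about arbitrary flat equiangular tight frames, which the Sidon set argument does not cover. Beyond linear algebra, we assume only basic facts about finite fields and the orthogonality of characters.

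The frames, the intersecting lines and the character sum are all known, and our final comparison of matrix entries is the one in \cite{JM}. The matrix $W$ has predecessors as well. Belovs and Smotrovs \cite{BS} characterized equality in the Welch bounds by the orthogonality of entrywise products. In \cite{IMEG}, a square matrix of monomials is transposed to show that minimal toric designs have equal weights. Related rank counts and design properties for mutually unbiased equiangular tight frames appear in \cite{FM,Siu}. Our contribution is to complete the entrywise products to a square matrix by adding one column for each block, and to let the resulting count carry the proof.

Section~\ref{sec:prelim} introduces the formula for the angles and shows that it implies optimality. Section~\ref{sec:frames} constructs the two families. Section~\ref{sec:designs} proves tightness and the design property, and ends with the full result, Theorem~\ref{thm:main}.

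\section{Preliminaries}\label{sec:prelim}

Throughout, $K\ge2$. The canonical basis of $\C^K$ is $\mathcal E=\{e_s\}$, and $x(s)$ is the $s$th coordinate of $x$. For a unit vector $x$, we write $\pi(x)=xx^*$, so that $\tr \pi(x)\pi(y)=|\langle x,y\rangle|^2$. A family $\mathcal F=\{f_j\}_{j=1}^N$ of unit vectors is a \emph{tight frame} if $\sum_j\pi(f_j)$ is a multiple of the identity. Its \emph{coherence} is $\mu(\mathcal F)=\max_{j\ne l}|\langle f_j,f_l\rangle|$. It is \emph{equiangular} if all the magnitudes in this maximum agree. Two families are \emph{mutually unbiased} if every inner product between a vector of one and a vector of the other has magnitude $1/\sqrt K$.

For completeness we include a proof of the orthoplex bound. It is the familiar partition argument of Radon \cite{Radon}.

\begin{thm}[\cite{Rankin,CHS}]\label{thm:bound}
If $\mathcal F$ consists of $N>K^2$ unit vectors in $\C^K$, then $\mu(\mathcal F)\ge1/\sqrt K$.
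\end{thm}

\begin{proof}
The Hermitian matrices have real dimension $K^2$, so there is a nontrivial real relation $\sum_j a_j\pi(f_j)=0$. Its trace gives $\sum_j a_j=0$. After scaling,
\[
\rho=\sum_{a_j>0}a_j\pi(f_j)=\sum_{a_l<0}|a_l|\pi(f_l)
\]
has trace one. By the Cauchy--Schwarz inequality,
\[
\frac1K\le\tr\rho^2=\sum_{a_j>0}\,\sum_{a_l<0}a_j|a_l|\,|\langle f_j,f_l\rangle|^2\le\mu(\mathcal F)^2 .\qedhere
\]
\end{proof}

A unit vector $h$ is \emph{flat} if all its coordinates have magnitude $1/\sqrt K$. For such a vector, we denote the entries of $K\pi(h)$ by
\[
c_{st}(h)=K\,h(s)\overline{h(t)} .
\]
Since $c_{ss}(h)=1$, any two flat unit vectors satisfy
\begin{equation}\label{eq:expand}
K^2|\langle h,h'\rangle|^2=K+\sum_{s\ne t}c_{st}(h)\overline{c_{st}(h')} .
\end{equation}

\begin{defn}
Let $r\ge1$ be an integer and $M=K(K-1)+r$. A family $\mathcal F'=\{h_j\}_{j\in J}$ of $M$ flat unit vectors in $\C^K$ is an \emph{$r$-block family} if there is a map $b$ from $J$ to a set of $r$ labels such that
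\begin{equation}\label{eq:angles}
K^2|\langle h_j,h_l\rangle|^2=K+M\delta_{j,l}-r\,\delta_{b(j),b(l)}\qquad\text{for all } j,l\in J .
\end{equation}
The vectors with a given label form a \emph{block}.
\end{defn}

In words, different blocks are mutually unbiased, and distinct vectors in one block have an inner product of magnitude $\sqrt{K-r}/K$.

\begin{cor}\label{cor:optimal}
If $\mathcal F'$ is an $r$-block family, then the $K^2+r$ vectors of $\mathcal F=\mathcal E\cup\mathcal F'$ achieve the orthoplex bound. So does every subfamily with more than $K^2$ vectors.
\end{cor}

\begin{proof}
Flatness and \eqref{eq:angles} give $\mu(\mathcal F)\le1/\sqrt K$. Now apply Theorem~\ref{thm:bound}.
\end{proof}

\section{Families of frames at the orthoplex bound}\label{sec:frames}

Let $S$ be a $K$-element subset of a finite abelian group $G$, written multiplicatively. We index the coordinates of $\C^K$ by $S$. Each character $\chi$ of $G$ gives a flat unit vector
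\[
h_\chi=\frac1{\sqrt K}\bigl(\chi(s)\bigr)_{s\in S},\qquad\text{with}\qquad c_{st}(h_\chi)=\chi(s/t).
\]
If $G$ is cyclic, these $|G|$ vectors form what is called in \cite{BH} the \emph{cyclic frame} generated by $S$.

\begin{prop}\label{prop:cover}
Suppose that $|G|=K(K-1)+r$ and that $H$ is a subgroup of order $r$. If $S\cap gS\neq\emptyset$ for every $g\in G\setminus H$, then the vectors $h_\chi$ form an $r$-block family.
\end{prop}

\begin{proof}
Each of the $K(K-1)$ elements of $G\setminus H$ is a quotient $s/t$ of distinct elements of $S$. There are only $K(K-1)$ such pairs $(s,t)$, so their quotients run through $G\setminus H$ exactly once. By \eqref{eq:expand},
\[
K^2|\langle h_\chi,h_\psi\rangle|^2=K+\sum_{g\in G}\chi(g)\overline{\psi(g)}-\sum_{g\in H}\chi(g)\overline{\psi(g)} .
\]
By the orthogonality of characters on $G$ and on $H$, this is \eqref{eq:angles}, where the label $b(\chi)=\chi|_H$ is one of the $r$ characters of $H$.
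\end{proof}

We apply this twice, each time with a line for $S$. Let $q$ be a prime power. Both groups below are cyclic, because the multiplicative group of a finite field is cyclic.

\subsection{A projective line: $N=K^2+1$, $K=q+1$}

\begin{cor}\label{cor:singer}
For $K=q+1$, there is a cyclic frame for $\C^K$ that is a $1$-block family.
\end{cor}

\begin{proof}
Take $G=\F_{q^3}^\times/\F_q^\times$, of order $q^2+q+1=K(K-1)+1$, and $H=\{1\}$. Let $V$ be a two-dimensional $\F_q$-subspace of $\F_{q^3}$, and let $S$ be the image of $V\setminus\{0\}$ in $G$, which has $q+1$ elements. For $g\in\F_{q^3}^\times$, the planes $V$ and $gV$ lie in a three-dimensional space, so they share a nonzero vector. Thus Proposition~\ref{prop:cover} applies.
\end{proof}

\subsection{An affine line: $N=K^2+K-1$, $K=q$}

\begin{cor}\label{cor:bose}
For $K=q$, there is a cyclic frame for $\C^K$ that is a $(K-1)$-block family.
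\end{cor}

\begin{proof}
Take $G=\F_{q^2}^\times$, of order $q^2-1=K(K-1)+(K-1)$, and $H=\F_q^\times$. Let $S=x+\F_q\,y$ be a line in the plane $\F_{q^2}$ that misses the origin. For $g\notin\F_q$, the directions $y$ and $gy$ are independent over $\F_q$, so the lines $S$ and $gS$ meet. Thus Proposition~\ref{prop:cover} applies.
\end{proof}

The choices $V=\{z:\tr_{q^3/q}z=0\}$ and $S=\{z:\tr_{q^2/q}z=1\}$ give the frames of \cite{BH}. More generally, every $(K^2-K+1,K,1)$-difference set and every $(K+1,K-1,K,1)$-relative difference set in a cyclic group satisfies the hypothesis of Proposition~\ref{prop:cover} by definition. Hence \eqref{eq:angles} contains the angles found in \cite[Theorems 3.8 and 3.13]{BH}.

\section{Tightness and weighted complex projective 2-designs}\label{sec:designs}

Let $\Pi$ be the orthogonal projection onto the symmetric tensors in $\C^K\otimes\C^K$. The entry of $2\Pi$ in row $(s,u)$ and column $(t,v)$ is $\delta_{s,t}\delta_{u,v}+\delta_{s,v}\delta_{t,u}$.

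\begin{defn}
A finite family $\mathcal F$ of unit vectors in $\C^K$, with positive weights $w(x)$ that sum to one, is a \emph{weighted complex projective $2$-design} if
\[
\sum_{x\in\mathcal F}w(x)\,\pi(x)\otimes\pi(x)=\frac{2}{K(K+1)}\,\Pi .
\]
\end{defn}

\begin{thm}\label{thm:square}
Let $\mathcal F'=\{h_j\}_{j\in J}$ be an $r$-block family. Then each block is a tight frame of $M/r$ vectors, and $\mathcal E\cup\mathcal F'$ is a tight frame and a weighted complex projective $2$-design with
\begin{equation}\label{eq:weights}
w(e_s)=\frac1{K(K+1)},\qquad w(h_j)=\frac{K}{(K+1)M}.
\end{equation}
\end{thm}

\begin{proof}
Let $W$ be the matrix with rows indexed by $j\in J$ and with the columns
\[
\bigl(c_{st}(h_j)\bigr)_{j\in J}\ \text{ for each pair } s\ne t,\qquad
\bigl(\sqrt r\,\delta_{b(j),a}\bigr)_{j\in J}\ \text{ for each label } a .
\]
There are $K(K-1)+r=M$ columns, so $W$ is square. By \eqref{eq:expand} and \eqref{eq:angles},
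\[
(WW^*)_{j,l}=K^2|\langle h_j,h_l\rangle|^2-K+r\,\delta_{b(j),b(l)}=M\delta_{j,l}.
\]
Hence $W^*W=MI$: the columns are orthogonal and have squared norm $M$.

The norm of the column with label $a$ shows that its block has $M/r$ vectors. Its orthogonality to the columns $c_{st}$ says that $\sum_{b(j)=a}\pi(h_j)$ is diagonal, and the diagonal is constant by flatness. So each block is tight, and therefore so are $\mathcal F'$ and $\mathcal E\cup\mathcal F'$.

In particular, the columns $c_{st}$ with $s\ne t$ are orthogonal to the constant vector $c_{ss}=1$, as well as to each other. Since $c_{uv}=\overline{c_{vu}}$, we have for all $s,t,u,v$
\[
\frac1M\sum_{j\in J}c_{st}(h_j)\,c_{uv}(h_j)=
\begin{cases}
1,&\text{if } (s,u)=(t,v)\text{ or }(s,u)=(v,t),\\
0,&\text{otherwise.}
\end{cases}
\]
The left side is the entry of $\frac{K^2}{M}\sum_j\pi(h_j)\otimes\pi(h_j)$ in row $(s,u)$ and column $(t,v)$. The right side is the same entry of $2\Pi$, except that it is $1$ instead of $2$ when $s=t=u=v$. The canonical basis supplies exactly this difference:
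\[
\frac{K^2}{M}\sum_{j\in J}\pi(h_j)\otimes\pi(h_j)+\sum_s\pi(e_s)\otimes\pi(e_s)=2\Pi .
\]
Dividing by $K(K+1)$ gives the design identity with the weights \eqref{eq:weights}, whose sum is $\frac{K}{K+1}+\frac1{K+1}=1$.
\end{proof}

\begin{ex}
An equiangular tight frame of $n$ unit vectors whose inner products have magnitude $\gamma$ satisfies $1+(n-1)\gamma^2=n/K$. Thus any flat equiangular tight frame with $n=K^2-K+1$ is a $1$-block family, and any $K-1$ mutually unbiased flat equiangular tight frames with $n=K+1$ form a $(K-1)$-block family. In these two cases, Theorem~\ref{thm:square} gives \cite[Theorems 4.3 and 4.5]{BH}. For $r=K$, it gives the result of \cite{KR} that maximal sets of mutually unbiased bases are $2$-designs.
\end{ex}

\begin{thm}[Bodmann and Haas \cite{BH}]\label{thm:main}
In each of the following cases, there is a cyclic frame $\mathcal F'$ for $\C^K$ such that $\mathcal F=\mathcal E\cup\mathcal F'$ is a tight frame of $N$ unit vectors, has the least possible coherence $\mu(\mathcal F)=1/\sqrt K$, and is a weighted complex projective $2$-design with weight $\frac1{K(K+1)}$ on each vector of $\mathcal E$ and weight $\beta$ on each vector of $\mathcal F'$.
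\begin{enumerate}[\rm(a)]
\item If $K-1$ is a prime power, then $N=K^2+1$ and $\beta=\frac{K}{K^3+1}$. Here $\mathcal F'$ is an equiangular tight frame.
\item If $K$ is a prime power, then $N=K^2+K-1$ and $\beta=\frac{K}{(K+1)(K^2-1)}$. Here $\mathcal F'$ is a union of $K-1$ mutually unbiased equiangular tight frames of $K+1$ vectors each. Every subfamily of $\mathcal F$ with more than $K^2$ vectors also achieves the orthoplex bound.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:optimal} and Theorem~\ref{thm:square} to the family from Corollary~\ref{cor:singer}, where $M=K^2-K+1$, and to the one from Corollary~\ref{cor:bose}, where $M=K^2-1$.
\end{proof}

\end{document}
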